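\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calG}{\mathcal G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\gG}{\mathfrak g}
\newcommand{\hH}{\mathfrak h}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\tors}{{\operatorname{tors}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of the optimal torsion bound for a fixed abelian variety}
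\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 14K15, 11H06}

\begin{abstract}
For an abelian variety $A$ over a number field $K$, the number of torsion points of $A$ rational over a finite extension $L/K$ grows at most like a power of $[L:K]$. Hindry and Ratazzi predicted the optimal exponent, and Le Fourn, Lombardo and Zywina confirmed the prediction whenever $A$ satisfies the Mumford--Tate conjecture. We give a short proof of this theorem. An elementary maximization argument reduces it to Galois-stable groups of torsion points, and the order of such a group is bounded by one determinant, constructed using Minkowski's second theorem. We also recover the unconditional formula for the exponent in terms of $\ell$-adic monodromy groups.
\end{abstract}

\maketitle

\section{Introduction}

Consider an abelian variety $A\neq 0$ over a number field $K\subseteq \CC$. Masser \cite{Mas} showed that there are constants $C$ and $\beta$ such that
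\[
|A(L)_{\tors}|\leq C\cdot [L:K]^\beta
\]
for every finite extension $L/K$; any $\beta>\dim A$ will do. Write $\beta_A$ for the infimum of the exponents $\beta$ for which such a constant $C$ exists.

The expected value of $\beta_A$ involves Mumford--Tate groups. Choose an isogeny from $A_\CC$ to $\prod_{i=1}^s A_i^{m_i}$ with the $A_i$ simple and pairwise nonisogenous. Put $A_I:=\prod_{i\in I}A_i^{m_i}$ and
\[
\gamma_A:=\max_{\emptyset\neq I\subseteq\{1,\ldots,s\}}\frac{2\dim A_I}{\dim G_{A_I}},
\]
where $G_B$ denotes the Mumford--Tate group of $B$. The equality $\beta_A=\gamma_A$ was conjectured by Hindry and Ratazzi \cite[Conjecture~1.1]{HR12}. It was established for various families in \cite{Rat,HR10,HR12,HR16,CF}, and then in the following generality by Le Fourn, Lombardo and Zywina \cite[Theorem~1.1]{LLZ}. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Le Fourn--Lombardo--Zywina]\label{T:main}
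If the Mumford--Tate conjecture holds for $A$, then $\beta_A=\gamma_A$. That is, for each $\varepsilon>0$ there is a constant $C=C(A,\varepsilon)$ with
\[
|A(L)_{\tors}|\leq C\cdot[L:K]^{\gamma_A+\varepsilon}
\]
for all finite extensions $L/K$, and no number smaller than $\gamma_A$ has this property.
\end{thm}

Known theorems on the image of Galois, which are also inputs to \cite{LLZ}, reduce the upper bound to a question about matrix groups. We answer that question for any connected group over $\QQ$. A subscript $W$ or $H$ on a group denotes the pointwise stabilizer.

\begin{thm}\label{T:group}
Let $G$ be a connected algebraic subgroup of $\GL_{n,\QQ}$. Let $\gamma>0$ be a real number such that
\begin{equation}\label{E:slope}
\dim W\leq \gamma\cdot(\dim G-\dim G_W)
\end{equation}
for all $G$-stable subspaces $W\subseteq\QQ^n$. Then there is a constant $C=C(G,\gamma)$ such that for every prime $\ell$ and every finite subgroup $H\subseteq(\QQ_\ell/\ZZ_\ell)^n$, we have
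\[
|H|\leq C\cdot[U:U_H]^\gamma,\qquad\text{where } U:=G(\QQ_\ell)\cap\GL_n(\ZZ_\ell).
\]
\end{thm}

The same method gives the unconditional result \cite[Theorem~6.2]{LLZ}. Let $G_{A,\ell}^\circ$ be the neutral component of the $\ell$-adic monodromy group of $A$, and put
\[
\gamma_{A,\ell}:=\max_{0\neq W\subseteq V_\ell(A)}\frac{\dim W}{\dim G_{A,\ell}^\circ-\dim (G_{A,\ell}^\circ)_W},
\]
where $W$ runs over the nonzero subspaces of the rational Tate module. The denominators are nonzero by the Mordell--Weil theorem. Numerators and denominators are bounded in terms of $\dim A$, so $\gamma_{A,\ell}$ takes finitely many values as $\ell$ varies.

\begin{thm}[Le Fourn--Lombardo--Zywina]\label{T:unconditional}
For every nonzero abelian variety $A$ over a number field, $\beta_A=\max_\ell\gamma_{A,\ell}$.
\end{thm}

\subsection{Earlier work}

The proof in \cite{LLZ} begins with a slope argument for vector spaces, which extends \eqref{E:slope} from stable subspaces to arbitrary ones \cite[\S3]{LLZ}. Most of the work then lies in passing from arbitrary subspaces to arbitrary finite groups $H$. For large $\ell$, this requires a comparison of slopes in characteristics $0$ and $\ell$. For small $\ell$, it requires uniform point counts on a family of possibly nonsmooth stabilizer schemes over a Grassmannian \cite[\S5]{LLZ}.

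We make two changes. First, we apply the slope argument to the finite groups $H$ themselves, so that only stable groups ever need to be estimated. In this form it is the measuring argument of Chermak and Delgado \cite{CD} from finite group theory. Second, we treat a stable group by the geometry of numbers. Its annihilator in the Lie algebra contains small integer matrices, and from their rows we assemble a nonsingular matrix that kills the group. This step uses \eqref{E:slope} only over $\QQ$ and is the same for all primes. So we need neither the comparison of slopes nor the stabilizer schemes over $\ZZ_\ell$.

The remaining steps are not new. The point count in \S\ref{SS:mod ell} follows \cite[\S2.6]{LLZ}. Section~\ref{S:beta} follows \cite[\S6]{LLZ}, and the inequality $\beta_A\geq\gamma_A$ goes back to \cite[Proposition~1.5]{HR10}. Partial summations like the one in Lemma~\ref{L:rows} occur in \cite{HR12,LLZ}. The $\ell$-adic exponential is a standard tool for estimating orbits; see for example the appendices of \cite{RY}.

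\subsection{Notation}\label{SS:notation}

\begin{itemize}
\item The letter $\ell$ is reserved for primes. We put $P_\ell:=(\QQ_\ell/\ZZ_\ell)^n$ and identify its $\ell$-torsion subgroup with $\FF_\ell^n$. A nonsingular matrix $Y\in M_n(\ZZ_\ell)$ acts on $P_\ell$ with kernel of order $|\det Y|_\ell^{-1}$.

\item If $U$ is a multiplicative group of matrices, $U_H$ consists of the elements fixing every point of $H$. If $\gG$ is an additive group of matrices, $\gG_H$ consists of the elements killing $H$.

\item Given $\ell$ and an algebraic subgroup $G$ of $\GL_n$ over $\QQ$ or $\QQ_\ell$, we always write
\[
d:=\dim G,\qquad U:=G(\QQ_\ell)\cap\GL_n(\ZZ_\ell),\qquad \gG:=\Lie(G_{\QQ_\ell})\cap M_n(\ZZ_\ell).
\]
For a subspace $W$, the Lie algebra of $G_W$ is $\Lie(G)_W$. Since the characteristic is $0$, it has dimension $\dim G_W$.

\item We write $a\ll b$ if $a\leq Cb$ for a constant $C$ that depends only on the subscripts attached to the symbol $\ll$.
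\end{itemize}

\subsection{Overview}

Section~\ref{S:background} states the facts about abelian varieties needed for Theorem~\ref{T:main}. The two steps described above are carried out in \S\ref{S:stable}. In \S\ref{S:prime power} we pass from the Lie algebra to the group and obtain Theorem~\ref{T:group}, and in \S\ref{S:beta} we deduce Theorem~\ref{T:main}. Section~\ref{S:unconditional} proves Theorem~\ref{T:unconditional} and is not used elsewhere.

\section{Abelian varieties background}\label{S:background}

Put $n:=2\dim A$, let $\Kbar$ be the algebraic closure of $K$ in $\CC$, and fix a basis of $H_1(A(\CC),\ZZ)$. This identifies $H_1(A(\CC),\QQ)$ with $\QQ^n$, the Tate module $T_\ell(A)$ with $\ZZ_\ell^n$, and $A[\ell^\infty]$ with $P_\ell$.

\subsection{Mumford--Tate groups}

The group $G_A$ is the smallest algebraic subgroup of $\GL_{n,\QQ}$ through which the cocharacter defining the Hodge decomposition of $H_1(A(\CC),\CC)$ factors. We use the following standard properties, cf.~\cite[\S3]{Del}. The group $G_A$ is connected. Its stable subspaces in $\QQ^n$ are the Hodge substructures, that is, the spaces $H_1(B(\CC),\QQ)$ with $B$ an abelian subvariety of $A_\CC$. It acts on such a space through the quotient $G_B$. Finally, the Mumford--Tate group is unchanged, up to isomorphism, by an isogeny or by repeating a factor.

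\begin{lemma}\label{L:gamma}
The number $\gamma_A$ is the maximum of $\dim W/(\dim G_A-\dim(G_A)_W)$ over the nonzero $G_A$-stable subspaces $W\subseteq\QQ^n$.
\end{lemma}
\begin{proof}
For $W=H_1(B(\CC),\QQ)$, the ratio is $2\dim B/\dim G_B$. The variety $B$ is isogenous to $\prod_{i\in I}A_i^{k_i}$ for some nonempty $I$ and some $1\leq k_i\leq m_i$, and every such product occurs. Since $G_B\cong G_{A_I}$, the ratio is largest for a given $I$ when all $k_i=m_i$.
\end{proof}

\subsection{Bounded index and independence}

Let $\Gamma_\ell\subseteq\GL_n(\ZZ_\ell)$ be the image of $\Gal(\Kbar/K)$ acting on $T_\ell(A)$. Its Zariski closure in $\GL_{n,\QQ_\ell}$ is the $\ell$-adic monodromy group $G_{A,\ell}$. The \emph{Mumford--Tate conjecture} for $A$ asserts that $G_{A,\ell}^\circ=(G_A)_{\QQ_\ell}$ for all $\ell$.

\begin{thm}\label{T:Galois}
After replacing $K$ by a suitable finite extension, the following hold.
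\begin{enumerate}[label=\textup{(\roman*)}]
\item Every group $G_{A,\ell}$ is connected.
\item The map $\Gal(\Kbar/K)\to\prod_\ell\Gamma_\ell$ is surjective.
\item The index of $\Gamma_\ell$ in $G_{A,\ell}(\QQ_\ell)\cap\GL_n(\ZZ_\ell)$ is finite and bounded independently of $\ell$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (i) and (ii) are due to Serre; see \cite[no.~133]{SerIV} and \cite{Ser13}. Under the Mumford--Tate conjecture, (iii) is proved in \cite[\S10]{HR16} and in \cite[Theorem~A]{CM20}. For the general case see \cite[Theorem~1.2]{CM18}, or \cite[\S1]{Zyw}.
\end{proof}

A finite extension $K'/K$ does not affect $G_A$ or $G_{A,\ell}^\circ$. Nor does it affect $\beta_A$, because $A(L)\subseteq A(LK')$ and $[LK':K']\leq[L:K]\leq[K':K]\,[LK':K']$. We may therefore assume from now on that (i), (ii) and (iii) hold over $K$.

Take $G=G_{A,\ell}$ and a finite subgroup $H\subseteq A[\ell^\infty]$. We have $[K(H):K]=[\Gamma_\ell:(\Gamma_\ell)_H]$, so (iii) gives
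\begin{equation}\label{E:degree}
[K(H):K]\leq[U:U_H]\ll_A[K(H):K].
\end{equation}

\section{Index bounds}\label{S:stable}

\subsection{Reduction to stable subgroups}

The first lemma is the Chermak--Delgado argument.

\begin{lemma}\label{L:stable}
Let $U$ be any subgroup of $\GL_n(\ZZ_\ell)$ and let $\gamma>0$. For a finite subgroup $H\subseteq P_\ell$, put $f(H):=|H|/[U:U_H]^\gamma$. Then for each finite subgroup $H_0\subseteq P_\ell$, there is a finite $U$-stable subgroup $H\subseteq P_\ell$ with $f(H_0)\leq f(H)$.
\end{lemma}
\begin{proof}
Let $H$ and $H'$ be finite subgroups. The groups $U_H$ and $U_{H'}$ lie in $U_{H\cap H'}$ and their intersection is $U_{H+H'}$. Hence $[U_H:U_{H+H'}]\leq[U_{H\cap H'}:U_{H'}]$, or equivalently
\[
[U:U_{H+H'}]\,[U:U_{H\cap H'}]\leq[U:U_H]\,[U:U_{H'}].
\]
Since $|H+H'|\,|H\cap H'|=|H|\,|H'|$, we get
\[
f(H+H')\,f(H\cap H')\geq f(H)\,f(H').
\]
Choose $e$ with $\ell^eH_0=0$ and maximize $f$ over the finitely many subgroups of $P_\ell[\ell^e]$. By the last inequality, a sum of two maximizers is a maximizer. The group $U$ permutes the maximizers, since $U_{uH}=uU_Hu^{-1}$ for $u\in U$. So the sum of all the maximizers is a $U$-stable maximizer.
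\end{proof}

\subsection{Lie algebras}

We will bound the order of a stable group by a determinant. The next lemma chooses its rows.

\begin{lemma}\label{L:rows}
Let $k$ be a field and let $b_1,\ldots,b_m$ span a subalgebra $R\subseteq M_n(k)$ that contains $1$. Let $X_1,\ldots,X_d$ be a basis of a subspace $\hH\subseteq M_n(k)$. Suppose that $\gamma>0$ satisfies $\dim W\leq\gamma\dim(\hH/\hH_W)$ for all $R$-stable subspaces $W\subseteq k^n$.

Then there are integers $n_1,\ldots,n_d\geq0$ with sum $n$, and a nonsingular $n\times n$ matrix $Y$ formed by taking, for each $j$, a total of $n_j$ rows from the matrices $X_jb_1,\ldots,X_jb_m$, such that
\begin{equation}\label{E:rows}
t_1^{n_1}\cdots t_d^{n_d}\leq(t_1\cdots t_d)^\gamma\qquad\text{for all real numbers }1\leq t_1\leq\cdots\leq t_d.
\end{equation}
\end{lemma}
\begin{proof}
For $0\leq j\leq d$, define
\[
W_j:=\{v\in k^n: X_1Rv=\cdots=X_jRv=0\},
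\]
so that $W_0=k^n$. The space $W_j$ is $R$-stable and is killed by $X_1,\ldots,X_j$. Hence $\dim W_j\leq\gamma(d-j)$, and in particular $W_d=0$.

Put $n_j:=\dim W_{j-1}-\dim W_j$. Viewed as linear forms, the rows of $X_jb_1,\ldots,X_jb_m$ cut out $W_j$ inside $W_{j-1}$, so some $n_j$ of them already do. The $n$ rows chosen in this way have common kernel $W_d=0$, and thus form a nonsingular matrix $Y$. Finally, with $t_0:=1$,
\[
\prod_{j=1}^d t_j^{n_j}=\prod_{j=1}^d\Big(\frac{t_j}{t_{j-1}}\Big)^{\dim W_{j-1}}\leq\prod_{j=1}^d\Big(\frac{t_j}{t_{j-1}}\Big)^{\gamma(d-j+1)}=\prod_{j=1}^d t_j^\gamma.\qedhere
\]
\end{proof}

\begin{prop}\label{P:Lie}
Let $G$ and $\gamma$ be as in Theorem~\ref{T:group}. For every prime $\ell$ and every finite $U$-stable subgroup $H\subseteq P_\ell$, we have $|H|\ll_{G,\gamma}[\gG:\gG_H]^\gamma$.
\end{prop}
\begin{proof}
Let $R\subseteq M_n(\QQ)$ be the algebra spanned by $G(\QQ)$. Since $G$ is connected, $G(\QQ)$ is Zariski dense in $G$ \cite[Corollary~18.3]{Bor}. So the $R$-stable subspaces of $\QQ^n$ are $G$-stable and satisfy \eqref{E:slope}.

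Choose $g_1,\ldots,g_m\in G(\QQ)$ spanning $R$. For all but finitely many $\ell$, they lie in $U$. For the remaining $\ell$ they lie in the $\QQ_\ell$-span of $U$, because the open subgroup $U$ of $G(\QQ_\ell)$ is Zariski dense. So there is an integer $c\geq1$ such that the matrices $b_i:=cg_i$ have integer entries and lie in the $\ZZ_\ell$-span of $U$ for every $\ell$. The $b_i$ depend only on $G$, and $b_iH\subseteq H$.

Now consider the lattice $\Lambda:=\Lie(G)\cap M_n(\ZZ)$, and let $\|X\|$ be the largest absolute value of an entry of $X$. Since $\Lambda$ is dense in $\gG$, the sublattice $\Lambda_H$ has index $[\gG:\gG_H]$. Minkowski's second theorem \cite[Chapter~VIII]{Cas} bounds the product of the successive minima of a lattice by a constant times its covolume. It provides linearly independent $X_1,\ldots,X_d\in\Lambda_H$ with
\[
1\leq\|X_1\|\leq\cdots\leq\|X_d\|\qquad\text{and}\qquad\|X_1\|\cdots\|X_d\|\ll_G[\gG:\gG_H].
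\]
Apply Lemma~\ref{L:rows} with $k=\QQ$ and $\hH=\Lie(G)$. Every $X_jb_i$ kills $H$, so each of its rows does too. Therefore the nonsingular integer matrix $Y$ kills $H$. A row of $X_jb_i$ has entries of size $\ll_G\|X_j\|$, and so
\[
|H|\leq|\det Y|_\ell^{-1}\leq|\det Y|\ll_G\prod_{j=1}^d\|X_j\|^{n_j}\leq\prod_{j=1}^d\|X_j\|^{\gamma}\ll_{G,\gamma}[\gG:\gG_H]^\gamma.\qedhere
\]
\end{proof}

\begin{remark}
A stable group need not come from a subspace defined over $\QQ$. For example, let $A$ be an elliptic curve with complex multiplication by a maximal order $\calO$, and let $H=A[\lambda]$ for a split prime $\lambda$ of $\calO$. Then $\Lambda=\calO$ and $\Lambda_H=\lambda$. Here the determinant bound says that a nonzero element of $\lambda$ has norm at least $N(\lambda)$.
\end{remark}

\section{Prime power version}\label{S:prime power}

We now compare the indices $[\gG:\gG_H]$ and $[U:U_H]$. Until \S\ref{SS:proof group}, we fix a prime $\ell$ and an arbitrary algebraic subgroup $G$ of $\GL_{n,\QQ_\ell}$.

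\subsection{The congruence subgroup}

Put $U':=U\cap(1+2\ell M_n(\ZZ_\ell))$. The factor $2$ matters only when $\ell=2$.

\begin{lemma}\label{L:exp}
For every finite subgroup $H\subseteq P_\ell$, we have $[U':U'_H]=[\gG:\gG_{2\ell H}]$.
\end{lemma}
\begin{proof}
The exponential is a bijection $2\ell M_n(\ZZ_\ell)\to1+2\ell M_n(\ZZ_\ell)$, with inverse the logarithm. Since $(2\ell)^{k-1}/k!\in\ell\ZZ_\ell$ for $k\geq2$, it is an isometry, and $\exp X-1=uX$ for some $u\in1+\ell M_n(\ZZ_\ell)$. In particular, $\exp X$ fixes $H$ pointwise if and only if $X$ kills $H$.

The exponential maps $2\ell\gG$ onto $U'$; we recall why. For a polynomial $F$ vanishing on $G$, consider the power series $F(\exp tX)$, which converges for $t\in\ZZ_\ell$. If $X\in\Lie(G)$, the invariant derivation attached to $X$ preserves the ideal of $G$, so all the coefficients of the series vanish. Thus $\exp X\in G(\QQ_\ell)$. Conversely, if $\exp X\in G(\QQ_\ell)$, the series vanishes on $\ZZ$ and hence on $\ZZ_\ell$. Differentiating at $t=0$ gives $X\in\Lie(G)$.

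We thus have an isometry from $2\ell\gG$ onto $U'$ that takes $(2\ell\gG)_H=2\ell\cdot\gG_{2\ell H}$ onto $U'_H$. The lemma follows by counting the elements of these four groups modulo a power of $\ell$ that kills $H$.
\end{proof}

\subsection{Points modulo \texorpdfstring{$\ell$}{l}}\label{SS:mod ell}

Let $\calG$ be the Zariski closure of $G$ in $\GL_{n,\ZZ_\ell}$, so that $U=\calG(\ZZ_\ell)$. For a subspace $W\subseteq\FF_\ell^n$, let $m_W$ be the number of geometric components of $(\calG_{\FF_\ell})_W$.

\begin{lemma}\label{L:mod ell}
If $\calG$ is smooth over $\ZZ_\ell$, then $[\gG:\gG_W]\leq3^d\,m_W\,[U:U_W]$ for all subspaces $W\subseteq\FF_\ell^n$.
\end{lemma}
\begin{proof}
Put $N:=(\calG_{\FF_\ell})_W$ and $e:=\dim N$. By smoothness, $U$ surjects onto $\calG(\FF_\ell)$ and $\Lie(\calG_{\FF_\ell})=\gG/\ell\gG$. The Lie algebra of $N$ is $\gG_W/\ell\gG$ and has dimension at least $e$, so $[\gG:\gG_W]\leq\ell^{d-e}$.

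A connected linear algebraic group of dimension $r$ over $\FF_\ell$ has between $(\ell-1)^r$ and $(\ell+1)^r$ rational points \cite[Lemma~3.5]{Nor}. Applying this to the reduced neutral components of $\calG_{\FF_\ell}$ and $N$ gives
\[
[U:U_W]=\frac{|\calG(\FF_\ell)|}{|N(\FF_\ell)|}\geq\frac{(\ell/2)^d}{m_W(3\ell/2)^e}\geq\frac{\ell^{d-e}}{3^d\,m_W}.\qedhere
\]
\end{proof}

\subsection{From the Lie algebra to the group}

\begin{prop}\label{P:criterion}
Suppose that $C$ and $\gamma$ are positive real numbers such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|H|\leq C\,[\gG:\gG_H]^\gamma$ for all finite $U$-stable subgroups $H\subseteq P_\ell$,
\item $[\gG:\gG_W]\leq C\,[U:U_W]$ for all $U$-stable subspaces $W\subseteq\FF_\ell^n$.
\end{enumerate}
Then $|H|\leq2^nC^{2+\gamma}\,[U:U_H]^\gamma$ for all finite subgroups $H\subseteq P_\ell$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:stable}, we may assume that $H$ is $U$-stable. Then $W:=H[\ell]$ and $2\ell H$ are also $U$-stable. The kernel of multiplication by $2\ell$ on $H$ has order at most $2^n|W|$. So (a), followed by (b) and Lemma~\ref{L:exp}, gives
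\[
|H|\leq2^n\,|W|\,|2\ell H|\leq2^nC^2\big([\gG:\gG_W]\,[\gG:\gG_{2\ell H}]\big)^\gamma\leq2^nC^{2+\gamma}\big([U:U_W]\,[U':U'_H]\big)^\gamma.
\]
Since $U'\subseteq U_W$, we have $[U':U'_H]\leq[U_W:U_H]$, and the result follows.
\end{proof}

Condition (b) always holds with $C=\ell^d$. When we look for a constant independent of $\ell$, it therefore suffices to check (b) for large $\ell$.

\subsection{Proof of Theorem~\ref{T:group}}\label{SS:proof group}

We verify (a) and (b) for the groups $G_{\QQ_\ell}$ with $C$ independent of $\ell$. Condition (a) is Proposition~\ref{P:Lie}.

For each $\ell$, the scheme $\calG$ is the base change to $\ZZ_\ell$ of the Zariski closure of $G$ in $\GL_{n,\ZZ}$. This closure has smooth generic fiber, so $\calG$ is smooth for large $\ell$. The group $(\calG_{\FF_\ell})_W$ is cut out in $\mathbb A^{n^2+1}$ by a fixed finite list of integer polynomials together with some linear equations. By B\'ezout's inequality \cite[Example~12.3.1]{Ful}, the number of its irreducible components is at most the product of the degrees of these equations. Thus $m_W\ll_G1$, and (b) follows from Lemma~\ref{L:mod ell}.\qed

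\section{An expression for \texorpdfstring{$\beta_A$}{the exponent}}\label{S:beta}

In this section, $U$ and $\gG$ are attached to the group $G=G_{A,\ell}$.

\begin{lemma}\label{L:beta}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\gamma>0$. If $|H|\ll_{A,\gamma}[U:U_H]^\gamma$ for all $\ell$ and all finite subgroups $H\subseteq A[\ell^\infty]$, then $\beta_A\leq\gamma$.
\item For every $\ell$, we have $\beta_A\geq\gamma_{A,\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $L/K$ be a finite extension. Let $N$ be the order of $A(L)_{\tors}$ and let $H_\ell$ be the $\ell$-primary part of this group. Theorem~\ref{T:Galois}(ii) gives $\prod_\ell[K(H_\ell):K]=[K(A(L)_{\tors}):K]\leq[L:K]$. By the hypothesis and \eqref{E:degree}, there is a constant $C=C(A,\gamma)$ such that
\[
N\leq\prod_{\ell\mid N}\big(C\,[K(H_\ell):K]^\gamma\big)\leq[L:K]^\gamma\prod_{\ell\mid N}C.
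\]
Take $0<\eta<1$. We have $C\leq\ell^\eta$ for all but finitely many $\ell$, so $\prod_{\ell\mid N}C\ll_{C,\eta}N^\eta$. Hence $\beta_A\leq\gamma/(1-\eta)$, and we let $\eta\to0$.

(ii) Take a nonzero subspace $W\subseteq\QQ_\ell^n$ and put $\delta:=\dim G-\dim G_W$, which is the rank of the free $\ZZ_\ell$-module $\gG/\gG_W$. For $e\geq1$, let $H$ be the image of $\ell^{-e}(W\cap\ZZ_\ell^n)$ in $P_\ell$. It has order $\ell^{e\dim W}$ and is killed by $\gG_W+\ell^e\gG$. By \eqref{E:degree} and Lemma~\ref{L:exp},
\[
[K(H):K]\leq[U:U']\,[\gG:\gG_{2\ell H}]\leq[U:U']\,\ell^{e\delta}.
\]
Taking $L=K(H)$ and letting $e\to\infty$ shows that $\beta_A\geq(\dim W)/\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By assumption, $G_{A,\ell}=(G_A)_{\QQ_\ell}$ for all $\ell$. Lemma~\ref{L:gamma} shows that Theorem~\ref{T:group} applies to $G_A$ with $\gamma=\gamma_A$. Hence $\beta_A\leq\gamma_A$ by Lemma~\ref{L:beta}(i). Extending scalars to $\QQ_\ell$ in Lemma~\ref{L:gamma} gives $\gamma_A\leq\gamma_{A,\ell}$, so $\gamma_A\leq\beta_A$ by Lemma~\ref{L:beta}(ii).\qed

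\section{A version without the Mumford--Tate conjecture}\label{S:unconditional}

We now prove Theorem~\ref{T:unconditional}. Put $\gamma:=\max_\ell\gamma_{A,\ell}$, and let $U$, $\gG$ and $\calG$ be attached to $G=G_{A,\ell}$. The groups $G_{A,\ell}$ are no longer known to come from a single group over $\QQ$. Uniformity in $\ell$ comes instead from the following known results.

\begin{prop}\label{P:known}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For large $\ell$, the group scheme $\calG$ is smooth over $\ZZ_\ell$ with connected reductive fibers.
\item For large $\ell$, the Galois module $A[\ell]$ is semisimple with endomorphism ring $\End(A)\otimes\FF_\ell$.
\item There is an integer matrix $\Omega$ with $n$ rows such that, for every $\ell$, the rows of $\Omega$ are the weights of a maximal torus of $G_{\overline{\QQ}_\ell}$ on $\overline{\QQ}_\ell^{\,n}$, written in a suitable basis of its character group.
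\end{enumerate}
\end{prop}
\begin{proof}
For (i), see \cite{LP95,Win} or \cite[Theorem~1.2(c)]{Zyw}. Part (ii) is the mod $\ell$ form of Faltings' theorems \cite[Corollaries~1 and~2]{MW}. Part (iii) is Serre's theorem that the formal character is independent of $\ell$ \cite[no.~133]{SerIV}; see also \cite[\S6]{LP92}.
\end{proof}

\begin{lemma}\label{L:large ell}
For large $\ell$, every $U$-stable subspace $W\subseteq\FF_\ell^n$ satisfies
\[
\dim W\leq\gamma\dim_{\FF_\ell}(\gG/\gG_W)\qquad\text{and}\qquad m_W\ll_A1.
\]
\end{lemma}
\begin{proof}
The space $W$ is Galois-stable, so by Proposition~\ref{P:known}(ii) it is the image of an idempotent of $\End(A)\otimes\FF_\ell$. Lift this idempotent to the $\ell$-adically complete ring $\End(A)\otimes\ZZ_\ell$. The lift commutes with $\Gamma_\ell$, hence with $\calG$. So its image is a $\calG$-stable direct summand $M$ of $\ZZ_\ell^n$ whose reduction is $W$.

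Let $r\colon\gG\to\End(M)$ be the restriction map. The definition of $\gamma_{A,\ell}$, applied to $M\otimes\QQ_\ell$, gives $\dim W\leq\gamma\operatorname{rank}(r)$. For the first assertion it thus suffices to show that the rank of $r$ does not drop modulo $\ell$.

We extend scalars to a finite unramified extension $\calO$ of $\ZZ_\ell$ over which $\calG$ has a split maximal torus $\calT$. Then $\gG\otimes\calO=\Lie(\calT)\oplus\bigoplus_\alpha\calO E_\alpha$, where $\alpha$ runs over the roots, and the root vectors can be chosen so that $E_\alpha$, $Z_\alpha:=[E_\alpha,E_{-\alpha}]$ and $E_{-\alpha}$ form an $\mathfrak{sl}_2$-triple \cite[Expos\'es~XX and~XXII]{SGA3}. The map $r$ sends these summands into distinct weight spaces for $\calT$, so we may treat them one at a time.
\begin{itemize}
\item On $\Lie(\calT)$, the map $r$ is given by the matrix $\Omega'$ of weights of $M\otimes\calO$, which consists of some of the rows of $\Omega$. Its rank does not drop once $\ell$ divides no nonzero minor of $\Omega$.
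\item Suppose that $r(E_\alpha)\equiv0\pmod\ell$. Then $r(Z_\alpha)\equiv0\pmod\ell$. By the representation theory of $\mathfrak{sl}_2$ in characteristic $0$, the eigenvalues of $r(Z_\alpha)$ are integers of absolute value less than $n$. They are divisible by $\ell$, so they vanish if $\ell\geq n$. The triple then acts trivially, and $r(E_\alpha)=0$.
\end{itemize}
This proves the first assertion.

For the second, we work with reduced groups over $\overline{\FF}_\ell$. Let $\overline G$ and $T$ be the geometric special fibers of $\calG$ and $\calT$. The group $N:=\overline G_W$ is normal in $\overline G$ because $M$ is $\calG$-stable. The finite normal subgroup $N/N^\circ$ of the connected reductive group $\overline G/N^\circ$ is central. It therefore lies in every maximal torus, and in particular in the image of $T$. So $N=(N\cap T)N^\circ$, and $m_W$ is at most the number of components of $N\cap T$. This last group is the common kernel of the characters given by the rows of $\Omega'$. Its number of components is at most the order of the torsion subgroup of the character group of $T$ modulo those rows. There are finitely many possibilities for $\Omega'$, so $m_W\ll_A1$.
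\end{proof}

\subsection{Proof of Theorem~\ref{T:unconditional}}

By Lemma~\ref{L:beta}, it is enough to verify conditions (a) and (b) of Proposition~\ref{P:criterion} with $C$ independent of $\ell$. Condition (b) follows from Proposition~\ref{P:known}(i) and Lemmas~\ref{L:mod ell} and~\ref{L:large ell}. For (a), we repeat the proof of Proposition~\ref{P:Lie} with elementary divisors in place of successive minima.

Fix $\ell$ and choose $b_1,\ldots,b_m\in U$ that generate the $\ZZ_\ell$-span of $U$ as a module. For each ordered $\ZZ_\ell$-basis $X_1,\ldots,X_d$ of $\gG$, Lemma~\ref{L:rows} with $k=\QQ_\ell$ selects rows of the matrices $X_jb_i$ that form a nonsingular matrix $Y$ and satisfy \eqref{E:rows}. For all nearby bases, the rows in the same positions give the same $n_j$ and the same value of $|\det Y|_\ell$. The space of ordered bases is homeomorphic to $\GL_d(\ZZ_\ell)$, which is compact. So there is a constant $C_\ell$ such that every basis admits a selection that satisfies \eqref{E:rows} and $|\det Y|_\ell^{-1}\leq C_\ell$.

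For large $\ell$ we can take $C_\ell=1$. Indeed, Lemma~\ref{L:large ell} allows us to apply Lemma~\ref{L:rows} with $k=\FF_\ell$ and $\hH=\gG/\ell\gG\subseteq M_n(\FF_\ell)$, and the rows selected modulo $\ell$ form a matrix $Y$ with unit determinant.

Now let $H\subseteq P_\ell$ be a finite $U$-stable subgroup. Choose a basis $X_1,\ldots,X_d$ of $\gG$ and powers $1\leq t_1\leq\cdots\leq t_d$ of $\ell$ such that the $t_jX_j$ form a basis of $\gG_H$. Select $Y$ as above, and multiply each row taken from a matrix $X_jb_i$ by $t_j$. The resulting matrix kills $H$. Therefore
\[
|H|\leq|\det Y|_\ell^{-1}\,t_1^{n_1}\cdots t_d^{n_d}\leq C_\ell\,(t_1\cdots t_d)^\gamma=C_\ell\,[\gG:\gG_H]^\gamma,
\]
and (a) holds with $C=\max_\ell C_\ell$.\qed

\end{document}
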